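\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\large\bf Light--Cone Relations of Arbitrary Spin, Deep Inelastic Scattering, and $e^+e^-$ Annihilation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\noindent
1. Introduction\\
2. Light--cone relations\\
3. Running coupling and comparison with perturbation theory\\
4. The energy--momentum tensor\\
5. Derivation of the relations in the conformal theory

\section*{1. INTRODUCTION}

The coefficient functions of deep inelastic scattering$^{1}$ and of single--hadron production in $e^+e^-$ annihilation$^{2}$ are now both known to third order in QCD. How much of one is implied by the other? An early exact answer was given by Crewther$^{3}$ and by Bardeen, Fritzsch, and Gell--Mann,$^{4}$ who showed that the light--cone behavior of currents ties the $\pi^0\to2\gamma$ amplitude $S$ to the annihilation cross section $R$. If $K$ is the coefficient in the Bjorken or Gross--Llewellyn Smith sum rule, and each quantity is divided by its value for free colored quarks, then $S=KR$ in a conformally invariant theory.

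Later work has dealt with the running of the coupling. Broadhurst and Kataev$^{5}$ found that the correction to this relation is proportional to the $\beta$ function. That property has been derived to all orders$^{6}$ and verified to fourth order.$^{7}$ These results concern only the lowest moment of the structure functions, and the series multiplying $\beta$ is found by calculating $K$ and $R$ to the order in question.

For higher moments there is an all--order reciprocity relation between spacelike and timelike anomalous dimensions.$^{8}$ The coefficient functions have been related instead by analytic continuation in the Bjorken variable.$^{9}$ Applied directly to cross sections, that continuation fails beyond two loops, and in ref.~2 several classes of cuts had to be calculated separately.

We show here that $S=KR$ is one member of a family of exact relations. There is one for each twist--two operator of unpolarized scattering and each polarization of the current. Let the operator have spin $j$ and anomalous dimension $2\gamma$. In a four--dimensional conformal theory, its contributions to the $j$th moments of the structure functions fix the angular distribution of the $N$th moment of the annihilation spectrum, where $N=j+2\gamma$:
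\begin{equation}
\left[\frac{\sigma_L}{\sigma_T}\right]_{N}
=\frac{j+\gamma+1}{2(j+\gamma)}\left[\frac{F_L}{2xF_1}\right]_j ,
\qquad
\left[\frac{\sigma_A}{\sigma_T}\right]_{N}=\left[\frac{xF_3}{2xF_1}\right]_j .
\label{intro}
\end{equation}
The brackets denote ratios of moments, with electroweak couplings removed; $T$, $L$, and $A$ label the transverse, longitudinal, and asymmetric parts.

We obtain these relations in any dimension. It follows that in four--dimensional QCD their $\beta$--function corrections are \emph{determined, in every order, by quantities of lower order}. For example, the nonsinglet longitudinal annihilation coefficient at $m$ loops requires no timelike calculation beyond $m-1$ loops. For spin two we obtain in addition a sum rule connecting $R$, the momentum sum rule, and the correlator of energy--momentum tensors. It passes a three--loop test and gives a four--loop prediction.

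Several ingredients are due to others. Hofman and Maldacena$^{10}$ expressed energy and charge distributions through three--point functions, and related the charge asymmetry to the anomaly. The closest earlier results concern positivity. Komargodski, Kulaxizi, Parnachev, and Zhiboedov$^{11}$ found that deep inelastic scattering and energy flux impose the same inequalities, and Hartman, Kundu, and Tajdini$^{12}$ observed the corresponding agreement for higher spin. The light--ray integral of a scalar three--point function is in ref.~13. The use of the critical point in noninteger dimension to recover $\beta$--function terms is taken from refs.~14 and 15. What we add is the exact proportionality for every spin, anomalous dimension, and polarization, and the resulting identities among QCD coefficient functions.

The conformal result is stated in Section 2 and derived, without perturbation theory, in Section 5. Its application to QCD uses two results from the literature, which are set out at the start of Section 3.

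\section*{2. LIGHT--CONE RELATIONS}

Consider a conformal theory in $d$ dimensions, invariant under parity and time reversal, with metric $(+,-,\dots,-)$. Let $J$ and $J'$ be conserved vector currents. We represent the axial current by a primary antisymmetric tensor $J^5_{\alpha\beta\sigma}$ of dimension $d-1+2\delta$. For $d=4$ and $\delta=0$ this is the dual of a conserved axial vector.

Let $O$ be a symmetric traceless primary operator of spin $j\ge1$ and dimension $\Delta=j+d-2+2\gamma$, and put
\begin{equation}
\nu=j+\gamma,\qquad N=j+2\gamma,\qquad h=\nu+\tfrac d2-1 .
\end{equation}
We take $d>2$, $\nu>|\delta|$, and $d/2-\gamma>|\delta|$. These conditions are automatic in perturbation theory.

Choose future--directed null vectors with $n\cdot\bar n=1$. The operator at null infinity, and its integral over retarded time, are
\begin{equation}
O(u)=\lim_{\lambda\to\infty}\lambda^{\Delta-j}\,
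\bar n^{\alpha_1}\cdots\bar n^{\alpha_j}O_{\alpha_1\dots\alpha_j}(\lambda n+u\bar n),
\qquad {\cal E}=\int_{-\infty}^{\infty}du\,O(u).
\end{equation}
When $O$ is a current or the energy--momentum tensor, ${\cal E}$ measures the charge or energy that leaves in the direction $n$.

Take $q$ in the plane of $n$ and $\bar n$, and let $i,l$ be indices transverse to that plane. For a tensor $X$ formed from $JJ'$ or $JJ^5$, define three components by
\begin{equation}
X^{il}=\delta^{il}X_T,\qquad
n_\alpha n_\beta X^{\alpha\beta}=\frac{(n\cdot q)^2}{|q^2|}X_L,\qquad
n_\beta\bar n_\sigma X^{i;\,l\beta\sigma}=\delta^{il}X_A .
\label{comp}
\end{equation}

We can now define the analogs of $R$, $K$, and $S$. The number $R_O$ normalizes the two--point function:
\begin{equation}
\langle O_{\alpha_1\dots\alpha_j}(x)\,O(u)\rangle
=R_O\,n_{\alpha_1}\cdots n_{\alpha_j}\,(n\cdot x-u)^{-2h}.
\label{two}
\end{equation}
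The numbers $K_k$, with $k=T,L,A$, are the deep inelastic coefficients. In the operator expansion of $i\int d^dx\,e^{iqx}\,T\,J(x)J'(0)$, keep the term in $O$ without derivatives, and replace $O_{\alpha_1\dots\alpha_j}$ by $n_{\alpha_1}\cdots n_{\alpha_j}$, as in a forward matrix element. For spacelike $q$ the components are
\begin{equation}
K_k\,(2n\cdot q)^j(-q^2)^{-\nu}.
\label{Kdef}
\end{equation}
The numbers $S_k$ describe annihilation. For $q$ in the forward cone, the components of $\int d^dx\,e^{iqx}\langle J(x)\,{\cal E}\,J'(0)\rangle$ are
\begin{equation}
S_k\,(2n\cdot q)^{j+1-2h}(q^2)^{2h-1-\nu}.
\label{Sdef}
\end{equation}
For $k=A$ we replace $J'$ by $J^5$ and average over the two orders of $J$ and $J^5$, as in the interference term of a cross section. Both (\ref{Kdef}) and (\ref{Sdef}) then carry an extra factor $(|q^2|/\mu^2)^\delta$. We set $\mu^2=|q^2|$ throughout.

Our result is
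\begin{equation}
\begin{split}
S_T&=\Omega(\nu,0)\,K_TR_O,\\
S_L&=\Omega(\nu+1,0)\,K_LR_O,\\
S_A&=\Omega(\nu-\delta,\delta)\,K_AR_O,
\end{split}
\label{main}
\end{equation}
where
\begin{equation}
\Omega(\rho,\delta)=\frac{4\pi^2\cos(\pi\delta)\,\Gamma(2h-1)}
{\Gamma(h-\delta)\,\Gamma(h+\delta)\,\Gamma(\rho)\,\Gamma(2h-\rho)} .
\label{Omega}
\end{equation}

The relation of refs.~3 and 4 is the last line of (\ref{main}) with $d=4$, $j=1$, and $\gamma=\delta=0$. In that case $O$ is a conserved current and $R_O$ is proportional to $R$. The number $K_A$ gives the Gross--Llewellyn Smith sum rule, and $S_A$ is proportional to the coefficient of the unique conformal triangle function,$^{16}$ which is the anomaly.

For general $j$ it is useful to eliminate $R_O$. With $r_k=K_k/K_T$ and $\hat r_k=S_k/S_T$, we have
\begin{equation}
\hat r_k=\kappa_k\,r_k,\qquad
\kappa_L=\frac{\nu+d-3}{\nu},\qquad
\kappa_A=\frac{\Omega(\nu-\delta,\delta)}{\Omega(\nu,0)} .
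\label{ratio}
\end{equation}
Since $\sigma_T$ is summed over $d-2$ polarizations, this reduces to Eq.~(\ref{intro}) for $d=4$ and $\delta=0$.

\section*{3. RUNNING COUPLING AND COMPARISON WITH PERTURBATION THEORY}

We work in massless QCD in the $\overline{\rm MS}$ scheme, with $a=\alpha_s/4\pi$ and
\[
\frac{da}{d\ln\mu^2}\bigg|_{d=4}=\beta(a)=-\beta_0a^2-\beta_1a^3-\cdots,\qquad
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f .
\]
Anomalous dimensions are defined by $dO/d\ln\mu^2=-\gamma O$. We take two results from the literature.

(i) In $d=4-2\epsilon$ dimensions with $\epsilon=\beta(a)/a$, the correlation functions of gauge--invariant operators are conformally covariant to all orders in $a$. The anomalous dimensions are the usual $\overline{\rm MS}$ functions of $a$.$^{14}$

(ii) At this point the operator ${\cal E}$ formed from a twist--two operator is a multiple of the renormalized operator that counts partons in the direction $n$ with weight $({\rm energy})^{N-1}$. The parton species are combined according to the eigenvector, with eigenvalue $\gamma$, of the timelike anomalous dimension matrix at moment $N$.$^{10,17}$

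For charge and energy, (ii) is just the physical meaning of the flux. For other operators it is the identification underlying reciprocity,$^{8}$ and it has the standing of a perturbative factorization statement. We do not rederive it.

Let $C_2,C_L,C_3$ be the $j$th moments of the deep inelastic coefficient functions, and $\hat C_T,\hat C_L,\hat C_A$ the $N$th moments of the annihilation coefficient functions. All are renormalized, but their positive powers of $\epsilon$ are retained. In the singlet case each is contracted with the appropriate eigenvector. Then
\begin{equation}
r_L=\frac{C_L}{C_2-C_L},\quad r_A=\frac{C_3}{C_2-C_L},\quad
\hat r_L=(d-2)\frac{\hat C_L}{\hat C_T},\quad \hat r_A=\frac{\hat C_A}{\hat C_T},
\end{equation}
up to a normalization common to $r_A$ and $\hat r_A$. The unknown multiple in (ii) has cancelled.

We use nonsinglet axial currents in Larin's prescription,$^{18}$ which represents them by the antisymmetric tensor of Section 2. The finite factor $Z_5=1-4C_Fa+\cdots$ is common to both processes. It removes the anomalous dimension of the tensor in four dimensions, so that
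\begin{equation}
\delta=\beta\,\frac{d\ln Z_5}{da}=4\beta_0C_Fa^2+\cdots .
\label{delta}
\end{equation}

Now regard $a$ and $\epsilon$ as independent, and expand
\begin{equation}
\hat r_k(j+2\gamma)-\kappa_k\,r_k(j)=\sum_{p\ge0}\epsilon^p\,\Phi_{k,p}(a).
\end{equation}
The free theory obeys (\ref{ratio}) for every $d$, so each $\Phi_{k,p}$ vanishes at $a=0$. By (i), (ii), and (\ref{ratio}), the whole sum vanishes at $\epsilon=\beta/a$. Solving for the term $p=0$, we obtain the identity for four--dimensional QCD:
\begin{equation}
\Big[\hat r_k(j+2\gamma)-\kappa_k\,r_k(j)\Big]_{d=4}
=-\sum_{p\ge1}\left(\frac{\beta(a)}{a}\right)^{p}\Phi_{k,p}(a).
\label{qcd}
\end{equation}

At order $a^m$ the right side contains only the $\epsilon^p$ terms of coefficient functions with at most $m-p$ loops. The shift from $j$ to $j+2\gamma$ likewise introduces only derivatives of lower orders. Equation (\ref{qcd}) therefore gives the $m$--loop timelike ratios from the $m$--loop spacelike ones and lower--order data. Since $\hat r_L$ starts at order $a$, the nonsinglet $\hat C_L$ at $m$ loops needs $\hat C_T$ only to $m-1$ loops. In the singlet case the two eigenvectors give two equations, which determine the quark and gluon coefficients. The even or odd integer moments fix the functions themselves in the usual way.

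To make the second order explicit we need the one--loop functions through order $\epsilon$. The real--emission terms of $C_{L,q}$, $C_{L,g}$, and $C_3-C_2+C_L$ are integrals over the scattering angle variable $0<t<1$, with weight $a\,\omega\,[t(1-t)]^{-\epsilon}$ and $\omega=[x/(1-x)]^\epsilon$. The squared tree amplitudes give the respective integrands
\[
8C_F(1-\epsilon)\,x(1-t),\qquad \frac{8n_f\,x(1-x)}{1-\epsilon},
\]
\[
-4C_F\Big[(t-\epsilon)(1-x)+\epsilon t+\frac{\epsilon(1-t)}{1-\epsilon}\Big].
\]
The timelike terms follow by crossing these tree amplitudes, $x\to1/z$, and including the phase space factor $z^{1-2\epsilon}$. With $\hat\omega=z^{-2\epsilon}(1-z)^{-\epsilon}$, the coefficients of $a$ through order $\epsilon$ are as follows.
\begin{center}
\begin{tabular}{lll}
 & Scattering & Annihilation\\ \hline
$L$, quark & $4C_F(1+\epsilon)\,x\,\omega$ & $4C_F(1+\epsilon)\,\hat\omega$\\
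$L$, gluon & $8n_f(1+3\epsilon)\,x(1-x)\,\omega$ & $16C_F(1+2\epsilon)\,(1-z)\,\hat\omega/z$\\
$A-T$ & $-2C_F(1-x+2\epsilon)\,\omega$ & $-2C_F(1-z-2\epsilon z)\,\hat\omega$\\ \hline
\end{tabular}
\end{center}
The longitudinal annihilation entries include the factor $d-2$. The last row omits a finite virtual term. It differs between the two processes only by a factor $\cos\pi\epsilon$, and so does not contribute to $\Phi_{A,1}$.

Put $\eta=1/j+1/(j+1)$. The moments of the entries are Euler beta functions, and for nonsinglet operators they give, to leading order,
\[
\Phi_{L,1}=\frac{8C_Fa\,\eta}{j},\qquad
\Phi_{A,1}=C_Fa\,\eta\left[4-\frac{6}{j(j+1)}\right].
\]
Also $\kappa_A=1-\eta\delta+\cdots$ in four dimensions. Using (\ref{delta}), we find through order $a^2$
\begin{align}
\hat r_L(j+2\gamma)&=\frac{j+\gamma+1}{j+\gamma}\,r_L(j)
+8\beta_0C_Fa^2\,\frac{2j+1}{j^2(j+1)},\label{L2}\\
\hat r_A(j+2\gamma)&=r_A(j)-6\beta_0C_Fa^2\,\frac{2j+1}{j^2(j+1)^2}.\label{A2}
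\end{align}
No two--loop coefficient function has been used so far. We can therefore test these formulas against the direct calculations.

First consider the $n_f$ terms, for all $j$. The two--loop nonsinglet $C_L$ contains$^{19}$
\[
-\tfrac83C_Fn_f\,x\left[\ln\frac{x^2}{1-x}-\frac1x+\frac{25}{6}\right].
\]
Equation (\ref{L2}) turns this into the term
\[
\tfrac43C_Fn_f\left[\ln z+\ln(1-z)+z-\tfrac{25}{6}\right]
\]
of $\hat C_L$, which is the result of Rijken and van Neerven.$^{20}$

Next we test the shift of the moment. Set $C_A=n_f=0$ and keep the terms that multiply $\ln j$ at large $j$. In $\gamma$ the coefficient is $4C_Fa$. In $r_L(j)$ it is$^{19}$
\[
-C_F^2a^2\left[\frac{48-32\zeta_2}{j+1}+\frac{16}{(j+1)^2}\right].
\]
Equation (\ref{L2}) then requires the coefficient of $\ln N$ in $\hat r_L(N)$ to be
\[
-C_F^2a^2\left[\frac{48-32\zeta_2}{N}-\frac{16}{N^2}\right].
\]
This corresponds to $C_F^2a^2(48-32\zeta_2+16\ln z)\ln(1-z)$, again in agreement with ref.~20.

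Finally take $j=1$, where $\gamma=0$. Charge conservation gives $C_2=1$ and $\hat C_T+\hat C_L=R$. Thus $K=C_3=r_A/(1+r_L)$ and $\hat C_A/R=\hat r_A/(1+\hat r_L/2)$. Equations (\ref{L2}) and (\ref{A2}) give
\begin{equation}
KR=\hat C_A(1)+\left(6+\tfrac92\right)\beta_0C_Fa^2 .
\end{equation}
The first moment of the asymmetric coefficient is$^{21}$ $\hat C_A(1)=1-12\zeta_3\beta_0C_Fa^2$. Hence $KR=1+(\tfrac{21}{2}-12\zeta_3)\beta_0C_Fa^2$, which is the Broadhurst--Kataev term.$^{5}$ Its rational part has been obtained here from one--loop information.

\section*{4. THE ENERGY--MOMENTUM TENSOR}

Let $O$ be the energy--momentum tensor, so that $j=N=2$ and $\gamma=0$. On the annihilation side we have the energy--weighted cross sections, given by $\hat C_q+\frac12\hat C_g$ in the normalization of the table. On the scattering side the eigenvector consists of the momentum fractions $f_q$ and $f_g$, with $\gamma_{qq}f_q+\gamma_{qg}f_g=0$ and $f_q+f_g=1$. The second moments of ref.~22 are
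\begin{align*}
f_g/f_q&=\frac{4C_F}{n_f}\left[1+a\left(\tfrac{59}{18}C_A-\tfrac{17}{3}C_F-\tfrac{13}{9}n_f\right)\right],\\
C_{2,q}&=1+\tfrac13C_Fa,\qquad C_{2,g}=-\tfrac12n_fa,\\
C_{L,q}&=\tfrac43C_Fa+C_Fa^2\left[\left(\tfrac{64}{5}\zeta_3-\tfrac{1906}{135}\right)C_F
+\left(\tfrac{2878}{135}-\tfrac{32}{5}\zeta_3\right)C_A-\tfrac{172}{27}n_f\right],\\
C_{L,g}&=\tfrac23n_fa+n_fa^2\left[\tfrac{173}{27}C_A-\left(\tfrac{116}{135}+\tfrac{16}{5}\zeta_3\right)C_F\right],
\end{align*}
to the orders needed. They give
\[
r_L=4C_Fa+C_Fa^2\left[-10C_F+\left(\tfrac{2506}{45}-\tfrac{32}{5}\zeta_3\right)C_A-\tfrac{92}{9}n_f\right].
\]
From the table, the one--loop ratios are $r_L=4C_Fa(1+\frac{19}{6}\epsilon)$ and $\hat r_L=6C_Fa(1+\frac{29}{6}\epsilon)$. Since $\kappa_L=\frac32-\epsilon$, we have $\Phi_{L,1}=14C_Fa$. Equation (\ref{qcd}) now reads
\begin{equation}
\begin{split}
\frac{\sigma_L}{\sigma_T}&=\tfrac34\,r_L+7\beta_0C_Fa^2\\
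&=3C_Fa+C_Fa^2\left[-\tfrac{15}{2}C_F+\left(\tfrac{2023}{30}-\tfrac{24}{5}\zeta_3\right)C_A-\tfrac{37}{3}n_f\right].
\end{split}
\end{equation}
After conversion to $\sigma_L/\sigma_{\rm tot}$, this reproduces Eq.~(27) of ref.~20 in every color factor.

For this operator we can also use the absolute normalization of (\ref{main}). With $q$ at rest, the sum over polarizations, $(d-2)S_T+S_L$, does not depend on the direction of $n$. The integral of ${\cal E}$ over directions is the total energy. The sum is therefore equal to the coefficient $R_J$ of the current two--point function, times a constant depending only on $d$.

Write $c$ for $R_O$, and normalize $R_J$, $c$, and $K_T$ to unity for one free Dirac field of unit charge. That field fixes the constant, and (\ref{main}) gives
\begin{equation}
R_J=c\left[K_T+\frac{d-1}{2(d-2)}K_L\right].
\label{grav}
\end{equation}
This expresses the Ward identity of the three--point function$^{23}$ in terms of deep inelastic moments. In four dimensions the bracket is the coefficient of the momentum sum rule for $F_2-\frac14F_L$.

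Take three colors and quark charges that sum to zero. Let $D=1+4a+\cdots$ be the nonsinglet Adler function. In the notation of ref.~24, $c=-320\pi^2\,Q^2dC_0^{(T)}/dQ^2$. Put $P=C_2-\frac14C_L$ and
\[
U=\frac{3}{2n_fa}\,(\gamma_{qq}P_g-\gamma_{qg}P_q),\qquad
V=\frac{3}{2a}\,(\gamma_{qq}-\gamma_{qg}),
\]
so that $f_qP_q+f_gP_g=n_fU/V$. The argument that led to (\ref{qcd}), applied to (\ref{grav}), gives
\begin{equation}
cU-3DV=\frac{\beta(a)}{a}\,(W_0+W_1a+\cdots),
\label{gravqcd}
\end{equation}
with coefficients $W_i$ polynomial in $n_f$. The published expansions$^{22,24,25,26}$ give the following coefficients.
\begin{center}
\footnotesize
\begin{tabular}{lllll}
 & $a^0$ & $a^1$ & $a^2$ & $a^3$, $n_f=\frac{33}{2}$\\ \hline
$U$ & $1$ & $7.759259$ & $-53.217382-18.432099\,n_f$ & $-1005.245$\\
$V$ & $\frac{16}{3}+n_f$ & $72.493827$ & $1289.17176-207.039920\,n_f$ & $-37067.32$\\
 & & $\ +3.611111\,n_f$ & $\ -25.181070\,n_f^2$ & \\
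$D$ & $1$ & $4$ & $31.771318-1.844726\,n_f$ & $-1782.333$\\
$c$ & $16+3n_f$ & $-\frac{320}{3}+\frac{140}{9}n_f$ & $-7735.34365+576.755658\,n_f$ & $c_3$\\
 & & & $\ -8.250228\,n_f^2$ & \\ \hline
\end{tabular}
\end{center}

At order $a$ the left side of (\ref{gravqcd}) is $-264+16n_f=-24\beta_0$. It has the required factor, and $W_0=24$.

At order $a^2$ it must equal $-\beta_0W_1-24\beta_1$, where $\beta_1=102-\frac{38}{3}n_f$. For $n_f=33/2$, where $\beta_0=0$, the required value is $24\cdot107=2568$. The table gives $2568.00$. This test involves the three--loop tensor correlator, the three--loop singlet anomalous dimensions, and the three--loop current correlator, with no adjustable number. The derivative with respect to $n_f$ at the same point gives $W_1=1544.094$.

At order $a^3$ and $n_f=33/2$ we have $\beta_2=-37117/24$, and the right side is $-\beta_1W_1-24\beta_2=202335.1$. The left side is $c_3+212153.2$. We therefore predict the last term in
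\begin{equation}
c\,\big|_{n_f=33/2}=\tfrac{131}{2}+150\,a-465\,a^2-9818\,a^3+\cdots .
\end{equation}
We know of no direct calculation of this four--loop coefficient. It is the only part of the four--loop correlator needed for the central charge of the Banks--Zaks fixed point through third order in $33/2-n_f$.

\section*{5. DERIVATION OF THE RELATIONS IN THE CONFORMAL THEORY}

As in refs.~3 and 4, we evaluate one three--point function in two ways. The function is
\[
G(u)=\langle J(x_1)\,O(u)\,J'(x_2)\rangle .
\]
Its integral over $u$ gives $S_k$ by definition. Its behavior as $u\to-\infty$ gives $K_kR_O$.

To see the second point, note that in this limit $O$ is spacelike to both currents, and we may insert their operator expansion. Only the conformal family of $O$ contributes. By (\ref{two}), the term without derivatives falls as $(-u)^{-2h}$, and in it $O$ is replaced by $R_O\,n\cdots n$. Each derivative of $O$ costs a further power of $u$. Hence the time--ordered Fourier transform of $\lim_{u\to-\infty}(-u)^{2h}G(u)$ is $R_O$ times (\ref{Kdef}).

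We next find the dependence of $G$ on $u$. Put
\[
x=x_1-x_2,\quad w=-x^2,\quad u_{1,2}=n\cdot x_{1,2}-u,\quad
s=n\cdot x=u_1-u_2,\quad b=\tfrac d2-\gamma .
\]
For $x_3=\lambda n+u\bar n$ we have $-(x_{1,2}-x_3)^2=2\lambda u_{1,2}+O(1)$. A conformal three--point function is a scalar factor times a polynomial in six standard covariants.$^{23,27}$ In our limit the scalar factor is $w^{1-b}(u_1u_2)^{j-h}$. The covariants are, up to constants,
\begin{gather*}
\frac1w\left(g_{\alpha\beta}-\frac{2x_\alpha x_\beta}{x^2}\right),\qquad
\frac{x_\alpha}{x^2}-\frac{n_\alpha}{2u_1},\qquad
\frac{x_\beta}{x^2}+\frac{n_\beta}{2u_2},\\
\frac{n_\alpha}{u_1^2},\qquad \frac{n_\beta}{u_2^2},\qquad \frac{s}{u_1u_2}.
\end{gather*}
The index $\alpha$ belongs to the point $x_1$ and $\beta$ to $x_2$. Each covariant in the second row absorbs one index of $O$, so every term contains exactly $j$ of them.

Terms proportional to $n_\alpha$ or $n_\beta$ contribute to neither the transverse nor the longitudinal component in (\ref{comp}). Dropping them, we are left with
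\begin{equation}
G_{\alpha\beta}(u)\to(u_1u_2)^{-h}\,s^j
\left[e_0\,g_{\alpha\beta}\,w^{-b}+e_1\,x_\alpha x_\beta\,w^{-b-1}\right],
\label{G}
\end{equation}
where $e_0$ and $e_1$ are constants. The longitudinal projection is
\[
n^\alpha n^\beta G_{\alpha\beta}=e_1\,(u_1u_2)^{-h}s^{j+2}w^{-b-1}.
\]
In the transverse projection, only $w$ and the explicit factors $x^ix^l$ depend on the transverse coordinates, and
\[
x^ix^l\,w^{-b-1}=\frac{1}{2b}\left[\delta^{il}w^{-b}
-\frac{\partial}{\partial x^l}\left(x^iw^{-b}\right)\right].
\]
The derivative drops out of both Fourier transforms, because $q$ has no transverse part. The transverse projection is thus equivalent to
\[
\delta^{il}\left(\frac{e_1}{2b}-e_0\right)(u_1u_2)^{-h}s^jw^{-b}.
\]

If $J'$ is replaced by $J^5$, the change of rank and dimension multiplies the scalar factor by $(u_1/wu_2)^{\delta-1}$. Only three covariants carry an index at $x_2$, and antisymmetry requires each of them once. There is therefore a single structure,
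\[
G_{\alpha;\beta\sigma\tau}\propto
u_1^{-h+\delta}u_2^{-h-\delta}\,s^{j-1}w^{-b-\delta}\,g_{\alpha[\beta}\,x_\sigma n_{\tau]} .
\]
The projection (\ref{comp}) replaces the last factor by a multiple of $s\,\delta^{il}$.

Each of the three components has now been reduced to a constant times one function of the form
\begin{equation}
f(u)=u_1^{-h+\theta}\,u_2^{-h-\theta}\,s^\ell\,w^{-B}.
\end{equation}
With $\rho=\ell+d/2-B$, the parameters are these.
\begin{center}
\begin{tabular}{lcccc}
 & $\ell$ & $B$ & $\theta$ & $\rho$\\ \hline
$T$ & $j$ & $b$ & $0$ & $\nu$\\
$L$ & $j+2$ & $b+1$ & $0$ & $\nu+1$\\
$A$ & $j$ & $b+\delta$ & $\delta$ & $\nu-\delta$\\ \hline
\end{tabular}
\end{center}
The constant is the same in both processes, so it remains only to compare the two transforms of $f$.

For scattering, $(-u)^{2h}f\to s^\ell w^{-B}$. We start from
\[
i\int d^dx\,e^{iqx}(w+i0)^{-B}
=\pi^{d/2}2^{d-2B}\,\frac{\Gamma(d/2-B)}{\Gamma(B)}\,(-q^2)^{B-d/2},
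\]
understood by continuation in $B$, and apply $(-in\cdot\partial_q)^\ell$. The result is
\begin{equation}
\Lambda\,\Gamma(\rho)\,(2n\cdot q)^\ell(-q^2)^{-\rho},\qquad
\Lambda=\frac{(-i)^\ell\,\pi^{d/2}\,2^{d-2B}}{\Gamma(B)} .
\label{space}
\end{equation}
Since $\rho>0$, contact terms, which are polynomials in $q$, cannot alter it.

For annihilation, the order of the operators gives $u_1$ a small negative imaginary part and $u_2$ a small positive one. The powers are real as $u\to-\infty$. Accordingly
\begin{align*}
u_1^{-h+\theta}&=\frac{e^{i\pi(h-\theta)/2}}{\Gamma(h-\theta)}
\int_0^\infty dv\,v^{h-\theta-1}e^{-ivu_1},\\
u_2^{-h-\theta}&=\frac{e^{-i\pi(h+\theta)/2}}{\Gamma(h+\theta)}
\int_0^\infty dv'\,v'^{\,h+\theta-1}e^{iv'u_2}.
\end{align*}
The integral over $u$ converges, since $2h>1$, and sets $v=v'$. We get
\begin{equation}
\int du\,f=\frac{2\pi\,e^{-i\pi\theta}\,\Gamma(2h-1)}{\Gamma(h-\theta)\Gamma(h+\theta)}\,
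(-i)^\ell\,(is)^{-\xi}\,w^{-B},\qquad \xi=2h-1-\ell .
\label{lt}
\end{equation}
The Fourier transform of $w^{-B}$ with this ordering is supported in the forward cone, where it equals
\[
\frac{2\pi\cdot\pi^{d/2}\,2^{d-2B}}{\Gamma(B)\,\Gamma(B-d/2+1)}\,(q^2)^{B-d/2}.
\]
The factor $(is)^{-\xi}=\Gamma(\xi)^{-1}\int_0^\infty dv\,v^{\xi-1}e^{-ivs}$ shifts $q$ to $q-vn$. The remaining integral is
\[
\int_0^{q^2/2n\cdot q}dv\,
\frac{v^{\xi-1}\,(q^2-2v\,n\cdot q)^{B-d/2}}{\Gamma(\xi)\,\Gamma(B-d/2+1)}
=\frac{(q^2)^{2h-1-\rho}\,(2n\cdot q)^{-\xi}}{\Gamma(2h-\rho)} .
\]
These steps hold directly for $\xi>0$ and $B>d/2-1$. They extend to other values because $(is)^{-\xi}w^{-B}$ is the boundary value of a function analytic in the tube, and as a distribution it is entire in $\xi$ and $B$. The Fourier transform of (\ref{lt}) is therefore
\begin{equation}
\Lambda\,\frac{4\pi^2\,e^{-i\pi\theta}\,\Gamma(2h-1)}
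{\Gamma(h-\theta)\,\Gamma(h+\theta)\,\Gamma(2h-\rho)}\,
(2n\cdot q)^{\ell+1-2h}(q^2)^{2h-1-\rho}.
\label{time}
\end{equation}

The powers of momentum in (\ref{space}) and (\ref{time}) are those prescribed by (\ref{comp}), (\ref{Kdef}), and (\ref{Sdef}). The ratio of the coefficients is $\Omega(\rho,\theta)$ with $e^{-i\pi\theta}$ in place of $\cos\pi\theta$. For $T$ and $L$ we have $\theta=0$, and this proves the first two lines of (\ref{main}).

For $A$, interchanging $J$ and $J^5$ reverses $\theta$ and leaves $B$ and $\rho$ unchanged. The two orders have the same $K_A$, by hermiticity and time reversal. Their average supplies the factor $\cos\pi\delta$, which completes the derivation.

Two things are left open. First, except for conserved charges, we have not found the multiple in (ii). The $\overline{\rm MS}$ normalization of $\hat C_T$ therefore still requires a timelike calculation. Second, at $j=1$ Eq.~(\ref{qcd}) determines $KR-\hat C_A(1)$ from lower orders, but not the amount, proportional to $\beta$, by which $\hat C_A(1)$ differs from the anomaly. It does not by itself give the full Broadhurst--Kataev series.

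\section*{REFERENCES}
\begin{enumerate}
\item J. A. M. Vermaseren, A. Vogt, and S. Moch, {\it Nucl. Phys.} {\bf B724}, 3 (2005).
\item C.-Q. He, H. Xing, T.-Z. Yang, and H. X. Zhu, arXiv:2503.20441.
\item R. J. Crewther, {\it Phys. Rev. Lett.} {\bf 28}, 1421 (1972).
\item W. A. Bardeen, H. Fritzsch, and M. Gell--Mann, ``Light--Cone Current Algebra, $\pi^0$ Decay, and $e^+e^-$ Annihilation'' (1972), hep-ph/0211388.
\item D. J. Broadhurst and A. L. Kataev, {\it Phys. Lett.} {\bf B315}, 179 (1993).
\item R. J. Crewther, {\it Phys. Lett.} {\bf B397}, 137 (1997); V. M. Braun, G. P. Korchemsky, and D. M\"uller, {\it Prog. Part. Nucl. Phys.} {\bf 51}, 311 (2003).
\item P. A. Baikov, K. G. Chetyrkin, and J. H. K\"uhn, {\it Phys. Rev. Lett.} {\bf 104}, 132004 (2010).
\item Yu. L. Dokshitzer, G. Marchesini, and G. P. Salam, {\it Phys. Lett.} {\bf B634}, 504 (2006); B. Basso and G. P. Korchemsky, {\it Nucl. Phys.} {\bf B775}, 1 (2007); H. Chen, T.-Z. Yang, H. X. Zhu, and Y. J. Zhu, {\it Chin. Phys.} {\bf C45}, 043101 (2021).
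\item S. D. Drell, D. J. Levy, and T.-M. Yan, {\it Phys. Rev.} {\bf 187}, 2159 (1969); J. Bl\"umlein, V. Ravindran, and W. L. van Neerven, {\it Nucl. Phys.} {\bf B586}, 349 (2000). For a dispersive approach see A. Venkata, arXiv:2603.21779.
\item D. M. Hofman and J. Maldacena, {\it JHEP} {\bf 05}, 012 (2008).
\item Z. Komargodski, M. Kulaxizi, A. Parnachev, and A. Zhiboedov, arXiv:1601.05453.
\item T. Hartman, S. Kundu, and A. Tajdini, arXiv:1610.05308, Section 6.3. See also D. Meltzer, arXiv:1811.01913.
\item P. Kravchuk and D. Simmons--Duffin, {\it JHEP} {\bf 11}, 102 (2018).
\item V. M. Braun and A. N. Manashov, {\it Eur. Phys. J.} {\bf C73}, 2544 (2013); V. M. Braun, A. N. Manashov, S. Moch, and M. Strohmaier, {\it Phys. Lett.} {\bf B793}, 78 (2019).
\item V. M. Braun, A. N. Manashov, S. Moch, and J. Schoenleber, {\it JHEP} {\bf 09}, 117 (2020); H. Chen, P. F. Monni, Z. Pang, G. Vita, and H. X. Zhu, arXiv:2603.22388.
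\item E. J. Schreier, {\it Phys. Rev.} {\bf D3}, 980 (1971).
\item S. Caron--Huot, M. Kolo\u{g}lu, P. Kravchuk, D. Meltzer, and D. Simmons--Duffin, arXiv:2209.00008; C.-H. Chang, H. Chen, D. Simmons--Duffin, and H. X. Zhu, arXiv:2506.06431.
\item S. A. Larin, {\it Phys. Lett.} {\bf B303}, 113 (1993).
\item J. S\'anchez Guill\'en et al., {\it Nucl. Phys.} {\bf B353}, 337 (1991); E. B. Zijlstra and W. L. van Neerven, {\it Nucl. Phys.} {\bf B383}, 525 (1992).
\item P. J. Rijken and W. L. van Neerven, hep-ph/9604436.
\item P. J. Rijken and W. L. van Neerven, {\it Phys. Lett.} {\bf B392}, 207 (1997).
\item S. A. Larin, P. Nogueira, T. van Ritbergen, and J. A. M. Vermaseren, hep-ph/9605317.
\item H. Osborn and A. C. Petkou, {\it Ann. Phys.} {\bf 231}, 311 (1994).
\item M. F. Zoller and K. G. Chetyrkin, arXiv:1209.1516, Eq.~(4.1).
\item S. G. Gorishny, A. L. Kataev, and S. A. Larin, {\it Phys. Lett.} {\bf B259}, 144 (1991); L. R. Surguladze and M. A. Samuel, {\it Phys. Rev. Lett.} {\bf 66}, 560, 2416(E) (1991).
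\item S. Moch, B. Ruijl, T. Ueda, J. A. M. Vermaseren, and A. Vogt, arXiv:2111.15561; G. Falcioni, F. Herzog, S. Moch, and A. Vogt, arXiv:2307.04158; G. Falcioni, F. Herzog, S. Moch, A. Pelloni, and A. Vogt, arXiv:2404.09701.
\item M. S. Costa, J. Penedones, D. Poland, and S. Rychkov, {\it JHEP} {\bf 11}, 071 (2011).
\end{enumerate}
\end{document}
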